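\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\newcommand{\A}{\mathbb{A}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\bL}{\mathbf{L}}
\newcommand{\vc}{\mathbf{c}}
\newcommand{\vp}{\boldsymbol{\psi}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\ud}{\mathrm{d}}
\newcommand{\ue}{\mathrm{e}}
\newcommand{\ui}{\mathrm{i}}
\DeclareMathOperator{\csch}{csch}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rk}{rank}
\DeclareMathOperator{\diag}{diag}

\title{Zeta functions of quantum graphs without contour integrals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Harrison and Kirsten expressed the spectral zeta function of the Laplace
operator on a metric graph as an integral of a secular function. We give a
short proof of their formula that uses only negative energies. The resolvents
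of the graph and of its disconnected bonds differ by an operator with values in
a finite dimensional space of solutions. One differentiation gives the matrix
of this operator, and Euler's integral turns its trace into the zeta function.
The argument covers all self-adjoint matching conditions and all bond lengths.
It needs no genericity assumption and allows zero modes and negative
eigenvalues. We then deduce the formulae for the spectral determinant and the
Casimir force.
\end{abstract}

\section{Introduction}

The Ihara zeta function of a combinatorial graph is built from its cycles
\cite{I}. Giving the bonds lengths and choosing a self-adjoint Laplace operator
on the resulting intervals produces a quantum graph, a standard model for waves
in thin structures and for quantum chaos \cite{BK,KoS}. Its eigenvalues
$\lambda_0\leqslant\lambda_1\leqslant\dots$ define a second kind of zeta
function,
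\begin{equation}\label{eq:zeta}
  \zeta(s)=\sum_{\lambda_j>0}\lambda_j^{-s}\ .
\end{equation}
The eigenvalues are rarely known individually. Nevertheless Harrison and
Kirsten \cite{HK} found an integral formula for $\zeta$ directly in terms of
the matching conditions at the vertices, and obtained from it the spectral
determinant and the Casimir force.

Their proof applies the argument principle to a secular function and moves the
contour to the imaginary axis, following \cite{KM}. This requires matching the
zeros of the secular function with the eigenvalues, multiplicities included,
accounting for its poles, and estimating it on large arcs that pass between
them. The poles are dealt with by assuming the graph is generic. The extensions
to Schr\"odinger operators in \cite{HKT,HK2} use the same method. There are
other approaches to the determinant. Lesch and Tolksdorf \cite{LT} treat
general elliptic boundary problems on a segment, Friedlander \cite{Fr} treats
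graphs with delta type conditions, and Texier \cite{T} starts from a periodic
orbit trace formula. For standard matching conditions Jorgenson, Karlsson and
Smajlovi\'c \cite{JKS} have recently combined discrete approximation, Hadamard
factorization and the heat trace.

Here we prove the zeta function formula, Theorem \ref{thm:zeta} below, by
differentiating the equation $\psi''=t^2\psi$ with respect to $t$ and
integrating a positive series term by term. Nothing has to be known about the
position or multiplicity of the positive eigenvalues.

To state the consequences, let the graph have $B$ bonds and put
$\bL=\diag\{L_1,\dots,L_B\}$, where $L_b$ is the length of bond $b$. The
matching conditions are given by $2B\times2B$ matrices $\A,\B$, about which we
assume only that
\begin{equation}\label{eq:sa}
  \A\B^\dagger=\B\A^\dagger\ ,\qquad \rk(\A,\B)=2B\ .
\end{equation}
The secular function is $\hat f(t)=\det M(t)$, where
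\begin{equation}\label{eq:M}
  M(t)=\A-t\,\B
  \begin{pmatrix}\coth(t\bL)&-\csch(t\bL)\\-\csch(t\bL)&\coth(t\bL)\end{pmatrix},
\end{equation}
and $c_Nt^N$ denotes the leading term of the polynomial $\det(\A-t\B)$.

\begin{theorem}\label{thm:det}
If the Laplace operator has $P\geqslant0$ zero modes, its spectral determinant
is
\[
  {\det}'(-\triangle)=\frac{2^B\prod_{b=1}^BL_b}{c_N}\,
  \lim_{t\to0}\frac{\hat f(t)}{t^{2P}}\ .
\]
In the absence of zero modes the limit is $\hat f(0)$.
\end{theorem}

\begin{theorem}\label{thm:force}
Suppose that the spectrum is positive or, more generally, that it remains
non-negative with a fixed number of zero modes under small changes of
$L_\beta$. Then the Casimir force on the bond $\beta$ is
\[
  F_c^\beta=\frac{\pi}{24L_\beta^2}
  +\frac1{2\pi}\int_0^\infty\frac{\partial}{\partial L_\beta}\log\hat f(t)\,\ud t\ .
\]
\end{theorem}

These are Theorems 1 and 2 of \cite{HK} with three misprints of the arXiv text
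corrected. There the rank in \eqref{eq:sa} appears as $B$, the product of the
lengths is in the denominator, and the integral has the factor $1/\pi$. The
corrected forms agree with \cite{HKT,HK2}, apart from the opposite sign
convention for the force in \cite{HK2}. We check them on single intervals
below.

The trace identity on which the proof rests, Lemma \ref{lem:trace}, is not new.
Desbois \cite{D} found it by constructing the Green function of the graph and
integrating it along the diagonal, see \cite[Section 3]{T}. It is also an
instance of a trace formula derived from Krein's resolvent formula
\cite{BMN}, and a version for standard conditions appears in \cite{DP}.
Comparing two boundary conditions on the space of solutions is the method of
Forman \cite{Fo}, and differentiating those solutions in the spectral parameter
is a familiar device, used recently in \cite{L}. Gesztesy and Kirsten \cite{GK}
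pass from resolvent traces to zeta functions through Fredholm determinants and
a contour deformation. Our contribution is to shorten both halves of this
route. The identity is proved in a few lines, without a Green function, Krein's
formula or an infinite determinant. The step to the zeta function is monotone
convergence, which proves the convergence of \eqref{eq:zeta} at the same time.

Section \ref{sec:model} fixes the model and Section \ref{sec:dirichlet} treats
disconnected bonds. Section \ref{sec:general} contains the main theorem and its
proof. Theorems \ref{thm:det} and \ref{thm:force} are deduced in Sections
\ref{sec:det} and \ref{sec:force}.

\section{Quantum graph model}\label{sec:model}

We identify bond $b$ with the interval $[0,L_b]$ and work in the Hilbert space
$\bigoplus_bL^2(0,L_b)$. A function $\psi=(\psi_1,\dots,\psi_B)$ in
$H^2=\bigoplus_bH^2(0,L_b)$ has boundary data
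\begin{align*}
  \vp&=\big(\psi_1(0),\dots,\psi_B(0),\psi_1(L_1),\dots,\psi_B(L_B)\big)^T,\\
  \vp'&=\big(\psi_1'(0),\dots,\psi_B'(0),-\psi_1'(L_1),\dots,-\psi_B'(L_B)\big)^T,
\end{align*}
and we write
\[
  \Gamma\psi=\A\vp+\B\vp'\ .
\]
The matrices $\A$ and $\B$ are fixed; they depend neither on the energy nor on
the lengths. The operator $-\triangle$ acts as $\psi\mapsto-\psi''$ on the
functions $\psi\in H^2$ with $\Gamma\psi=0$. Under \eqref{eq:sa} it is
self-adjoint \cite{KS}, and it is bounded below with compact resolvent
\cite[Sections 1.4 and 3.1]{BK}. So it has an orthonormal basis of
eigenfunctions, and $\lambda_j\to\infty$. Eigenvalues are always repeated
according to multiplicity. We let $n$ be the number of them that are
$\leqslant0$, so that the sum \eqref{eq:zeta} runs over $j\geqslant n$.

We use only the first properties of the trace \cite[Section VI.6]{RS}. Trace
class operators form a vector space containing the bounded operators of finite
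rank. The trace is linear, and in every orthonormal basis it is the absolutely
convergent sum of the diagonal entries. An operator with an orthonormal basis
of eigenvectors and absolutely summable eigenvalues is trace class. If a
bounded operator takes values in a finite dimensional space $\cN$, then its
trace is that of its restriction to $\cN$, as one sees by extending an
orthonormal basis of $\cN$.

\section{The zeta function with Dirichlet conditions}\label{sec:dirichlet}

The choice $\A=\mathbf{I}$, $\B=0$ disconnects the bonds. We call this operator
$-\triangle_D$. Its eigenvalues are $\nu_{b,m}=(m\pi/L_b)^2$ with
$m\geqslant1$, so in terms of the Riemann zeta function
\begin{equation}\label{eq:zetaD}
  \zeta_D(s)=\zeta_R(2s)\sum_{b=1}^B\Big(\frac{\pi}{L_b}\Big)^{-2s}\ .
\end{equation}

A general graph will be compared with this one through Euler's integral
$\int_0^\infty u^{-s}(1+u)^{-1}\ud u=\pi/\sin\pi s$, valid for $0<s<1$. Let
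$a_1,a_2,\dots$ be any positive numbers. Substituting $u=t^2/a_j$ and summing
over $j$, monotone convergence gives
\begin{equation}\label{eq:euler}
  \sum_ja_j^{-s}=\frac{\sin\pi s}{\pi}\int_0^\infty t^{-2s}
  \sum_j\frac{2t}{a_j+t^2}\,\ud t\ ,\qquad 0<s<1\ ,
\end{equation}
where the two sides are finite or infinite together. For the Dirichlet
eigenvalues they are finite when $1/2<s<1$.

\section{The zeta function of a general quantum graph}\label{sec:general}

\subsection{The secular function.}

For $t>0$ let $\cN_t$ be the space of solutions of $-\psi''+t^2\psi=0$ on the
bonds, with no condition at the vertices. The solution with end values
$\vp=\vc=(v_1,\dots,v_B,w_1,\dots,w_B)^T$ is
\[
  (U_t\vc)_b(x)=\frac{v_b\sinh t(L_b-x)+w_b\sinh tx}{\sinh tL_b}\ ,
\]
and $U_t:\mathbb{C}^{2B}\to\cN_t$ is an isomorphism. Evaluating the derivatives
at the ends of the bonds gives
\begin{equation}\label{eq:GU}
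  \Gamma U_t=M(t)\ .
\end{equation}
In particular $M(t)$ is invertible unless $-t^2$ is an eigenvalue of
$-\triangle$.

\begin{lemma}\label{lem:trace}
If $t>0$ and $-t^2$ is not an eigenvalue of $-\triangle$, then
\begin{equation}\label{eq:trace}
  \frac{\hat f'(t)}{\hat f(t)}
  =\sum_{j\geqslant0}\frac{2t}{\lambda_j+t^2}-\sum_{b,m}\frac{2t}{\nu_{b,m}+t^2}\ ,
\end{equation}
and both series converge absolutely.
\end{lemma}

\begin{proof}
Put $R=(-\triangle+t^2)^{-1}$ and $R_D=(-\triangle_D+t^2)^{-1}$. For any $\phi$
the functions $R\phi$ and $R_D\phi$ solve the same equation $-u''+t^2u=\phi$,
so $R-R_D$ takes values in $\cN_t$. As $R_D$ is trace class, so is $R$, and the
right side of \eqref{eq:trace} is the trace of $2t(R-R_D)$ restricted to
$\cN_t$.

To find this restriction fix $\vc$, let $\psi=U_t\vc$, and let
$u=-\partial\psi/\partial t$. Differentiating the three relations
$-\psi''+t^2\psi=0$, $\vp=\vc$ and $\Gamma\psi=M\vc$ with respect to $t$ gives
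\[
  -u''+t^2u=2t\psi\ ,\qquad u=0\ \text{at the ends of the bonds}\ ,\qquad
  \Gamma u=-M'\vc\ .
\]
The first two say that $2tR_D\psi=u$. Adding $U_tM^{-1}M'\vc$ to $u$ preserves
the differential equation and, by \eqref{eq:GU}, cancels $\Gamma u$. Hence
$2tR\psi=u+U_tM^{-1}M'\vc$, that is,
\[
  2t(R-R_D)\,U_t=U_t\,M^{-1}M'\ .
\]
So the restriction has matrix $M^{-1}M'$, and
$\tr(M^{-1}M')=(\det M)'/\det M$.
\end{proof}

We also need the behavior of $\hat f$ at zero and at infinity, which can be
read from \eqref{eq:M}. The functions $t\coth tL_b$ and $t\csch tL_b$ are even
and analytic on the whole real line, and therefore so is $\hat f$. As
$t\to\infty$ they differ from $t$ and $0$ by exponentially small terms, so
\begin{equation}\label{eq:asymp}
  \hat f(t)=\det(\A-t\B)+r(t)\ ,
\end{equation}
where $r$ and its derivatives in $t$ and in the lengths decay exponentially,
locally uniformly in the lengths. The polynomial in \eqref{eq:asymp} does not
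vanish at $t=\ui$, because by \eqref{eq:sa} the matrix
$(\A-\ui\B)(\A-\ui\B)^\dagger=\A\A^\dagger+\B\B^\dagger$ is positive definite.
Its leading term $c_Nt^N$ therefore exists, and
\begin{equation}\label{eq:logasymp}
  \frac{\hat f'(t)}{\hat f(t)}=\frac Nt+O(t^{-2})\ ,\qquad t\to\infty\ .
\end{equation}

\subsection{Zeta function calculation.}

We divide out the eigenvalues that are omitted from $\zeta$ by setting
\[
  g(t)=\frac{\hat f(t)}{\prod_{j<n}(t^2+\lambda_j)}\ .
\]
When the spectrum is positive, $n=0$ and $g=\hat f$. Since these functions can
be complex valued, a derivative of $\log g$ always means the derivative of $g$
divided by $g$.

\begin{theorem}\label{thm:zeta}
For any bond lengths and any $\A,\B$ satisfying \eqref{eq:sa}, the function $g$
has neither zeros nor poles on $[0,\infty)$. The series \eqref{eq:zeta}
converges for $\Re s>1/2$, and its meromorphic continuation to the strip
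$-1/2<\Re s<1$ is
\begin{align}
  \zeta(s)={}&\zeta_R(2s)\sum_{b=1}^B\Big(\frac{\pi}{L_b}\Big)^{-2s}
  +\frac{(N-2n)\sin\pi s}{2\pi s}
  +\frac{\sin\pi s}{\pi}\int_0^1t^{-2s}\frac{\ud}{\ud t}\log g(t)\,\ud t\nonumber\\
  &+\frac{\sin\pi s}{\pi}\int_1^\infty t^{-2s}
  \frac{\ud}{\ud t}\log\big(t^{2n-N}g(t)\big)\,\ud t\ .\label{eq:main}
\end{align}
\end{theorem}

The derivation in \cite{HK} assumes a non-negative spectrum and
$\hat f(0)\neq0$. Then $n=0$, since a zero mode would give
$\hat f(0)=0$ by the first assertion. In that case \eqref{eq:main} is exactly
the formula of \cite[Theorem 7]{HK}, now without its hypothesis that every
point $m\pi/L_b$ is a pole of $\hat f(-\ui z)$.

\begin{proof}[Proof of Theorem \ref{thm:zeta}]
Moving the terms with $j<n$ to the left of \eqref{eq:trace} gives, for all but
finitely many $t>0$,
\begin{equation}\label{eq:g}
  \frac{g'(t)}{g(t)}
  =\sum_{j\geqslant n}\frac{2t}{\lambda_j+t^2}-\sum_{b,m}\frac{2t}{\nu_{b,m}+t^2}\ .
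\end{equation}
Lemma \ref{lem:trace} shows that $\sum_{j\geqslant n}\lambda_j^{-1}<\infty$, so
the right side is $O(t)$ on $[0,\infty)$. Now $g$ is a quotient of analytic
functions, and at a zero or pole of $g$ the left side would be unbounded. Hence
there are none on $[0,\infty)$. Together with \eqref{eq:logasymp} we have
\begin{equation}\label{eq:bounds}
  \frac{g'(t)}{g(t)}=O(t)\quad(t\to0)\ ,\qquad
  \frac{g'(t)}{g(t)}=\frac{N-2n}{t}+O(t^{-2})\quad(t\to\infty)\ .
\end{equation}

Let $1/2<s<1$. Apply \eqref{eq:euler} to the positive $\lambda_j$ and
substitute for the inner sum from \eqref{eq:g}. Using \eqref{eq:euler} again
for the $\nu_{b,m}$, we get
\[
  \zeta(s)=\zeta_D(s)+\frac{\sin\pi s}{\pi}\int_0^\infty t^{-2s}\,
  \frac{g'(t)}{g(t)}\,\ud t\ .
\]
The right side is finite by \eqref{eq:bounds}, so the series \eqref{eq:zeta}
converges and is holomorphic for $\Re s>1/2$. On $[1,\infty)$ we separate the
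term $(N-2n)/t$ from $g'/g$. It contributes $(N-2n)/(2s)$ to the integral, and
this gives \eqref{eq:main} for $1/2<s<1$. By \eqref{eq:bounds} both integrals
in \eqref{eq:main} are holomorphic for $-1/2<\Re s<1$, so \eqref{eq:main} is
the continuation to that strip.
\end{proof}

\section{The spectral determinant}\label{sec:det}

The regularized product of the nonzero eigenvalues is defined by
\[
  {\det}'(-\triangle)=\ue^{-\zeta'(0)}\prod_{\lambda_j<0}\lambda_j\ ,
\]
where the last product is finite, and is empty for a non-negative operator.

\begin{proof}[Proof of Theorem \ref{thm:det}]
Differentiate \eqref{eq:main} at $s=0$. As $\zeta_R(0)=-\frac12$ and
$\zeta_R'(0)=-\frac12\log2\pi$, the first term gives $-\sum_b\log2L_b$. The
second term is even in $s$ and gives nothing. The last two give the integrals
at $s=0$. The exponentials of these are $g(1)/g(0)$ and $c_N/g(1)$, because
$t^{2n-N}g(t)\to c_N$ as $t\to\infty$. Therefore
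\[
  \ue^{-\zeta'(0)}=\frac{g(0)}{c_N}\prod_{b=1}^B2L_b\ .
\]
Finally $g(0)\prod_{\lambda_j<0}\lambda_j=\lim_{t\to0}t^{-2P}\hat f(t)$ by the
definition of $g$.
\end{proof}

For a Dirichlet interval $\hat f=c_N=1$ and we recover the classical value
$2L$, which confirms that the lengths belong in the numerator. For a circle,
made by joining the two ends of one bond, we can take
$\hat f(t)=-2t\tanh(tL/2)$. This graph is not generic in the sense of
\cite{HK}, as $\hat f(-\ui z)$ has poles only at the odd multiples of $\pi/L$.
It also has a zero mode, and every positive eigenvalue is double. With $P=1$
and $c_N=-2$, Theorem \ref{thm:det} gives the correct value $L^2$.

\section{Vacuum energy and Casimir force}\label{sec:force}

The vacuum energy is formally $E_c=\frac12\zeta(-1/2)$, although $\zeta$ may
have a pole at that point. As in \cite{HK}, the Casimir force
$F_c^\beta=\partial E_c/\partial L_\beta$ is defined by differentiating first.
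It is the value at $s=-1/2$ of the continuation of
$\frac12\,\partial\zeta(s)/\partial L_\beta$.

\begin{proof}[Proof of Theorem \ref{thm:force}]
We first check that the second hypothesis includes the first. By Theorem
\ref{thm:zeta} the spectrum is positive exactly when $\hat f$ has no zero on
$[0,\infty)$. This persists under small changes of $L_\beta$, by
\eqref{eq:asymp} for large $t$ and by continuity on bounded intervals.

So in either case $n$ is constant near the given length, and
$g=t^{-2n}\hat f$ is jointly analytic in $t$ and $L_\beta$, even in $t$, and
nowhere zero. Put
\[
  h(t)=\frac{\partial}{\partial L_\beta}\log g(t)
      =\frac{\partial}{\partial L_\beta}\log\hat f(t)\ .
\]
Then $h'(t)=O(t)$ at zero. The polynomial in \eqref{eq:asymp} does not involve
the lengths, so $h$ and $h'$ decay exponentially. These bounds are locally
uniform in $L_\beta$, and we may differentiate \eqref{eq:main} under the
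integral signs to obtain
\[
  \frac{\partial\zeta(s)}{\partial L_\beta}
  =\frac{2s}{L_\beta}\Big(\frac{\pi}{L_\beta}\Big)^{-2s}\zeta_R(2s)
  +\frac{\sin\pi s}{\pi}\int_0^\infty t^{-2s}h'(t)\,\ud t\ .
\]
The right side is holomorphic for $\Re s<1/2$. At $s=-1/2$, using
$\zeta_R(-1)=-1/12$ and integrating by parts, it equals
$\pi/(12L_\beta^2)+\pi^{-1}\int_0^\infty h(t)\,\ud t$. The force is half of
this.
\end{proof}

To check the factor $1/(2\pi)$, take an interval with one Dirichlet and one
Neumann end. Here $\hat f(t)=-t\coth tL$ and $h(t)=-2t/\sinh2tL$, whose
integral is $-\pi^2/(8L^2)$. Theorem \ref{thm:force} gives
$F_c=-\pi/(48L^2)$. This is the derivative of the energy $E_c=\pi/(48L)$
computed directly from the eigenvalues $((m+\frac12)\pi/L)^2$, $m\geqslant0$.

\section{Conclusions}

The zeta function formula of Harrison and Kirsten follows from the matrix
identity $2t(R-R_D)U_t=U_tM^{-1}M'$ and Euler's integral. The term
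$\zeta_D$, which the contour method assembles from the poles of the secular
function, enters through the trace of the Dirichlet resolvent. It is therefore
the same whether or not those poles cancel, which is why genericity plays no
role. Multiplicities are counted by the trace, and neither Weyl's law nor an
estimate at complex energies is needed. Zero modes and negative eigenvalues,
which call for modifications of the contour argument \cite{HKT,GK}, are
finitely many terms moved from one side of \eqref{eq:trace} to the other.

\begin{thebibliography}{99}

\bibitem{BMN} J. Behrndt, M. M. Malamud and H. Neidhardt, Scattering matrices
and Weyl functions, \emph{Proc. London Math. Soc.} \textbf{97} (2008) 568--598.

\bibitem{BK} G. Berkolaiko and P. Kuchment, \emph{Introduction to Quantum
Graphs}, American Mathematical Society, 2013.

\bibitem{DP} E. B. Davies and A. Pushnitski, Non-Weyl resonance asymptotics for
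quantum graphs, \emph{Anal. PDE} \textbf{4} (2011) 729--756, arXiv:1003.0051.

\bibitem{D} J. Desbois, Spectral determinant on graphs with generalized
boundary conditions, \emph{Eur. Phys. J. B} \textbf{24} (2001) 261--266.

\bibitem{Fo} R. Forman, Functional determinants and geometry,
\emph{Invent. Math.} \textbf{88} (1987) 447--493.

\bibitem{Fr} L. Friedlander, Determinant of the Schr\"odinger operator on a
metric graph, \emph{Contemp. Math.} \textbf{415} (2006) 151--160.

\bibitem{GK} F. Gesztesy and K. Kirsten, Effective computation of traces,
determinants, and $\zeta$-functions for Sturm--Liouville operators,
\emph{J. Funct. Anal.} \textbf{276} (2019) 520--562, arXiv:1712.00928.

\bibitem{HK} J. M. Harrison and K. Kirsten, Zeta functions of quantum graphs,
\emph{J. Phys. A} \textbf{44} (2011) 235301, arXiv:0911.2509. Theorem numbers
refer to the arXiv text.

\bibitem{HK2} J. M. Harrison and K. Kirsten, Vacuum energy of Schr\"odinger
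operators on metric graphs, arXiv:1201.3754.

\bibitem{HKT} J. M. Harrison, K. Kirsten and C. Texier, Spectral determinants
and zeta functions of Schr\"odinger operators on metric graphs,
\emph{J. Phys. A} \textbf{45} (2012) 125206, arXiv:1111.0643.

\bibitem{I} Y. Ihara, On discrete subgroups of the two by two projective linear
group over $p$-adic fields, \emph{J. Math. Soc. Japan} \textbf{18} (1966)
219--235.

\bibitem{JKS} J. Jorgenson, A. Karlsson and L. Smajlovi\'c, An evaluation of
spectral zeta functions of metric graphs at any integer argument,
arXiv:2611.37890.

\bibitem{KM} K. Kirsten and A. J. McKane, Functional determinants by contour
integration methods, \emph{Ann. Phys.} \textbf{308} (2003) 502--527.

\bibitem{KS} V. Kostrykin and R. Schrader, Kirchhoff's rule for quantum wires,
\emph{J. Phys. A} \textbf{32} (1999) 595--630.

\bibitem{KoS} T. Kottos and U. Smilansky, Periodic orbit theory and spectral
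statistics for quantum graphs, \emph{Ann. Phys.} \textbf{274} (1999) 76--124.

\bibitem{LT} M. Lesch and J. Tolksdorf, On the determinant of one-dimensional
elliptic boundary value problems, \emph{Commun. Math. Phys.} \textbf{193}
(1998) 643--660.

\bibitem{L} J.-M. Liou, Weyl curves and zeta determinants of conic Laplacians
on Riemann surfaces, arXiv:2606.20818.

\bibitem{RS} M. Reed and B. Simon, \emph{Methods of Modern Mathematical Physics
I: Functional Analysis}, revised edition, Academic Press, 1980.

\bibitem{T} C. Texier, $\zeta$-regularised spectral determinants on metric
graphs, \emph{J. Phys. A} \textbf{43} (2010) 425203, arXiv:1006.2163.

\end{thebibliography}

\end{document}
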